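\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}
\title{Periodic solutions of the nonlinear Westervelt equation for arbitrarily large excitations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the time-periodic Westervelt equation with Robin boundary conditions on a bounded Lipschitz domain in two or three dimensions. The known existence results require a small excitation, which keeps the equation away from degeneracy. We prove that a weak solution exists for interior and boundary excitations of any size. The sound speed $c$, the diffusivity $b$ and the nonlinearity coefficient $\eta$ need no smoothness, provided that $\eta$ has one sign, as it does in tissue. If $c^2/b$ is Lipschitz, then $\eta$ may also change sign. For uniformly positive $\eta$ the solution is bounded, and it grows like the square root of a mean-free interior excitation. The other two conclusions of the small data theory, uniqueness and strong regularity, do not extend. In every nonlinear medium on a $C^{1,1}$ domain some excitation has two strong solutions, and already in a homogeneous medium some excitation has none. Our solutions are limits of truncated multiharmonic systems with artificial damping.
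\end{abstract}
\maketitle

\section{Introduction}
Continuous wave ultrasound is used both to image and to treat tissue. At the pressures involved, propagation is nonlinear, and a periodic source generates a whole sequence of harmonics. Simulations in frequency domain presuppose that a periodic response exists. Here we ask whether it does so at every source strength.

We study the periodic Westervelt problem
\begin{equation}\label{W}
\begin{cases}
u_{tt}-c^2\Delta u-b\Delta u_t=\eta(u^2)_{tt}+h&\text{in }(0,T)\times\Omega,\\
\beta u_t+\gamma u+\partial_nu=g&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u(T),\quad u_t(0)=u_t(T)&\text{in }\Omega,
\end{cases}
\end{equation}
for the real-valued pressure $u$. The sound speed $c$, the diffusivity $b$ and the nonlinearity coefficient $\eta$ depend on $x$ and may jump at tissue interfaces. In terms of the density $\rho_0$ and the parameter $B/A$ one has $\eta=(2+B/A)/(2\rho_0c^2)$, so that $\eta$ is uniformly positive in water and in tissue.

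The coefficient of $u_{tt}$ in \eqref{W} is $1-2\eta u$, and the equation changes type where it vanishes. For the initial value problem this is classically avoided by taking small data \cite{KL}, and the periodic theory follows the same route. Celik and Kyed \cite{CK} treated the related Kuznetsov equation, and Kaltenbacher \cite{K21} the Westervelt equation and its multiharmonic expansion. Our starting point is the theorem of Rainer and Kaltenbacher \cite[Theorem 3.2]{RK}. For $C^{1,1}$ domains, $L^\infty$ coefficients, $g=0$ and $\|h\|_{L^2}\le\delta$, they obtain a strong solution by contraction in a small ball. Small boundary sources were added in \cite{RK26}, and a third order model and a model with microbubbles were studied in \cite{K24} and \cite{NR}. Acosta and Palacios \cite{AP} construct complex-valued solutions containing only positive harmonics, for boundary sources with $\|\eta\|_{L^\infty}\|g\|_{H^{1/2}}$ small compared with the square root of the frequency. To our knowledge, no existence result without a restriction on the amplitude is available.

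In this paper we
\begin{itemize}
\item prove existence of a weak solution for every excitation, if $\eta$ has one sign or $c^2/b$ is Lipschitz, cf.\ Theorem~\ref{thm:ex};
\item show that for uniformly positive $\eta$ this solution is bounded, and find its exact order of growth in $h$, cf.\ Theorem~\ref{thm:bd};
\item give a uniqueness criterion for constant $c^2/b$, and show that uniqueness and strong solvability both fail for general $h$, cf.\ Theorems~\ref{thm:un} and~\ref{thm:sharp};
\item approximate solutions of any size by finite systems of Helmholtz equations, cf.\ Theorem~\ref{thm:conv}.
\end{itemize}

We rewrite \eqref{W} as a forward-backward parabolic equation with memory and add viscosity in the time variable. Elliptic regularization and entropy solutions for forward-backward equations of this kind, without memory, appear in the work of I.\,V.~Kuznetsov \cite{Ku}. The difficulty here is the a priori bound. The memory term is quadratic and has no sign, and the acoustic energy identity requires derivatives of $c^2/b$. We replace that identity by an estimate of Bernstein type. If $\psi$ is the mean-free time primitive of the oscillating part of $u$, then a suitable size over one period of $|\psi_t|+\lambda\psi$ is a subsolution of an elliptic equation in $\Omega$, in which the nonlinearity acts as an absorption (Lemma~\ref{lem:Z}).

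Section~\ref{sec:not} collects notation and three elementary lemmas. The results are stated in Section~\ref{sec:main}, the approximation is carried out in Section~\ref{sec:app}, and Section~\ref{sec:con} lists what remains open. The longer proofs are in the appendices.

\section{Notation and auxiliary results}\label{sec:not}
Let $\T=\R/T\mathbb Z$, $\omega=2\pi/T$, $Q=\T\times\Omega$ and $\Sigma=\T\times\partial\Omega$. We assume throughout that $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz domain, that $\beta\ge0$ and $\gamma>0$ are constants, and that
\[
b,c>0,\qquad b,c,\tfrac1b,\tfrac1c,\eta\in L^\infty(\Omega),\qquad h\in L^2(Q),\qquad |g(t,x)|\le G(x)\ \text{ with }G\in L^4(\partial\Omega).
\]
The last condition holds for every $g\in H^1(0,T;H^{1/2}(\partial\Omega))$, which is the class used in \cite{RK26}.

We write $\mean v=\frac1T\int_0^Tv\,dt$ and $\hat v_m=\mean{ve^{-im\omega t}}$. If $\mean v=0$, then $\partial_t^{-1}v$ is the mean-free primitive. Put $V=H^1(\Omega)$, $\V=L^2(\T;V)$ and
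\[
\E(v,\chi)=\int_\Omega\nabla v\cdot\nabla\chi+\gamma\int_{\partial\Omega}v\chi,\qquad \|v\|_V^2=\E(v,v).
\]
This is an equivalent norm on $V$. We use the embeddings $V\subset L^6(\Omega)$ and $H^1(Q)\subset L^4(Q)$, the compactness of $V\subset L^4(\Omega)$, and the trace map $V\to L^4(\partial\Omega)$.

The space $X$ of \cite{RK} consists of the functions
\[
v\in H^2(\T;L^2(\Omega))\cap H^1(\T;H^{3/2}(\Omega))\cap L^2(\T;H^2(\Omega))\quad\text{with}\quad \partial_nv\in H^1(\T;L^2(\partial\Omega)).
\]
A \emph{strong solution} is a solution of \eqref{W} in $X$.

Set $a=c^2/b$ and define, for each $x$, the operators
\begin{equation}\label{MK}
Mv(t)=\int_0^T\frac{ae^{-as}}{1-e^{-aT}}\,v(t-s)\,ds,\qquad K=\partial_t(I-M)=\partial_t-a(I-M).
\end{equation}
Thus $M=a(a+\partial_t)^{-1}$. It fixes constants, is a contraction on each $L^p(\T)$, and satisfies
\begin{equation}\label{Mbd}
e^{-aT}\mean v\le Mv\le e^{aT}\mean v\qquad\text{for }v\ge0.
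\end{equation}
The operator $b^{-1}K$ multiplies $\hat v_m$ by
\begin{equation}\label{km}
k_m=\frac{-m^2\omega^2}{c^2+im\omega b},\qquad\text{where}\quad |\operatorname{Re}k_m|\le C,\quad C^{-1}\le\frac{\operatorname{Im}k_m}{m}\le C\quad(m\ne0).
\end{equation}

\begin{lemma}\label{lem:St}
Let $y\in V$ satisfy $\E(y,\chi)\le\int_\Omega F_0\chi+\int_{\partial\Omega}G_0\chi$ for all $0\le\chi\in V$. Then $y\le CD$, where $D=\|F_0\|_{L^2(\Omega)}+\|G_0\|_{L^4(\partial\Omega)}$.
\end{lemma}
\begin{proof}
This is Stampacchia's argument. For $k\ge0$ let $\mu(k)=|\Omega\cap\{y>k\}|^{1/6}+|\partial\Omega\cap\{y>k\}|^{1/4}$. Testing with $(y-k)_+$ and using H\"older's inequality gives $\|(y-k)_+\|_V\le CD\mu(k)^2$. Hence $(l-k)\mu(l)\le CD\mu(k)^2$ for $l>k$. By \cite[Lemma II.B.1]{KS}, this implies $\mu(4CD\mu(0))=0$.
\end{proof}

The next lemma is a variant of the Aubin--Lions lemma that allows rough weights.

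\begin{lemma}\label{lem:comp}
Let $q_n=\theta_1r_{1,n}+\theta_2r_{2,n}$, where $\theta_i\in L^\infty(\Omega)$ and $(r_{i,n})_n$ is bounded in $L^1(\T;W^{1,1}(\Omega))$. Suppose that, for each $0\le\chi\in C_c^\infty(\Omega)$, the functions $t\mapsto\int_\Omega q_n\chi$ are relatively compact in $L^1(\T)$. Then $(q_n)$ is relatively compact in $L^1(Q)$.
\end{lemma}
\begin{proof}
Let $\mathcal P_kq=\sum_B1_B\int q\chi_B$. Here $B$ runs through the dyadic cubes of side $2^{-k}$ in $\Omega$, and $\chi_B\ge0$ is a rescaled copy of a fixed bump, with support in $B$ and integral one. The operators $\mathcal P_k$ are uniformly bounded on $L^1(\Omega)$ and converge strongly to $I$, hence uniformly on compact sets. Since $W^{1,1}(\Omega)\subset L^1(\Omega)$ is compact, $\sup_n\|q_n-\mathcal P_kq_n\|_{L^1(Q)}\to0$. For fixed $k$, the sequence $(\mathcal P_kq_n)_n$ is relatively compact by assumption.
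\end{proof}

\begin{lemma}\label{lem:ode}
If $Y\in C^2(\T)$, $\eps,\sigma>0$ and $-\eps Y''+\sigma Y'\le B$, then $\sigma\|Y'\|_{L^1}\le2\|B\|_{L^1}$.
\end{lemma}
\begin{proof}
The left-hand side has mean zero, so its $L^1$ norm is at most $2\|B\|_{L^1}$. Moreover, $\sigma(\sigma-\eps\partial_t)^{-1}$ is convolution with a probability density.
\end{proof}

\section{Existence and uniqueness of periodic solutions}\label{sec:main}
Let $\Phi(u)=u-\eta u^2$ and $f=c^{-2}Mh$. By \eqref{Mbd},
\[
|f(t,x)|\le F(x):=C\mean{|h(\cdot,x)|},\qquad F\in L^2(\Omega).
\]
Applying $(c^2+b\partial_t)^{-1}=c^{-2}M$ turns the first line of \eqref{W} into the equivalent equation
\begin{equation}\label{par}
b^{-1}K\Phi(u)-\Delta u=f .
\end{equation}
We call a real function $u\in\V$ a \emph{weak solution} of \eqref{W} if, for all $m\in\mathbb Z$ and $\chi\in V$,
\begin{equation}\label{weak}
\E(\hat u_m,\chi)+im\omega\beta\int_{\partial\Omega}\hat u_m\chi+\int_\Omega k_m\widehat{\Phi(u)}_m\chi=\int_\Omega\hat f_m\chi+\int_{\partial\Omega}\hat g_m\chi .
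\end{equation}
This is the multiharmonic system of \cite{K21,RK} with all harmonics retained. Since $\Phi(u)\in L^1(\T;L^3(\Omega))$, it implies that the differential equation in \eqref{W} holds in $\mathcal D'(\T;L^2(\Omega))$. Strong solutions are weak solutions.

The equation for $m=0$ is linear. It determines the mean $\bar u=\mean u$, which lies in $V\cap L^\infty(\Omega)$ by Lemma~\ref{lem:St}. We always write
\[
u=\bar u+v,\qquad\psi=\partial_t^{-1}v.
\]
An \emph{entropy} is a convex function $S\in C^2(\R)$ with $S(0)=0$ and with $S',S''$ bounded. We put
\[
H_S(s)=2\int_0^s\tau S'(\tau)\,d\tau,\qquad q_S(s)=S(s)-\eta H_S(s),
\]
so that $q_S'=S'\Phi'$.

\begin{theorem}[Existence for all excitations]\label{thm:ex}
Assume at least one of the following:
\begin{enumerate}
\item[(A)] $\eta\ge0$ a.e., or $\eta\le0$ a.e.;
\item[(B)] $c^2/b$ is Lipschitz continuous.
\end{enumerate}
Then \eqref{W} has a weak solution for all $h$ and $g$. For every entropy $S$ this solution satisfies
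\begin{equation}\label{entropy}
b^{-1}\partial_tq_S(u)-\Delta S(u)+S''(u)|\nabla u|^2\le S'(u)\Bigl(f+\frac ab(I-M)\Phi(u)\Bigr)\quad\text{in }\mathcal D'(Q).
\end{equation}
If $a=c^2/b$ is constant, it also satisfies the energy inequality
\begin{equation}\label{energy}
\|v\|_\V^2+a\beta\int_\Sigma v^2\le\int_Qf(v-a\psi)+\int_\Sigma g(v-a\psi).
\end{equation}
\end{theorem}
\begin{proof}
This is contained in Theorem~\ref{thm:conv}.
\end{proof}

We refer to the limits constructed in Theorem~\ref{thm:conv} as \emph{vanishing viscosity solutions}. In the physical case they have further properties.

\begin{theorem}[Boundedness and square root growth]\label{thm:bd}
Let $\eta\ge\eta_0>0$ and let $u$ be a vanishing viscosity solution.
\begin{enumerate}
\item[(a)] We have $u\in L^\infty(Q)$.
\item[(b)] If $g=0$, then $u_t\ge-W$ in $\mathcal D'(Q)$ for some $W\in L^3(Q)$. Thus, for a.e.\ $x$, the signal $u(\cdot,x)$ has bounded variation and can only jump upwards.
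\item[(c)] If $g=0$ and $\mean h=0$, then, with $C$ independent of $h$,
\[
\|u\|_{L^{2q}(Q)}\le C\bigl(1+\|h\|_{L^q(Q)}^{1/2}\bigr),\qquad 2\le q\le\infty .
\]
The exponent is optimal: if $h=sh_*$ with $h_*\neq0$ fixed, every weak solution satisfies $\|u\|_{L^2(Q)}\ge c_*\sqrt s$ for $s\ge1$, where $c_*>0$ is independent of $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:bd}.
\end{proof}

\begin{theorem}[Weak-strong uniqueness]\label{thm:un}
Let $c^2/b$ be constant. Let $U\in H^1(\T;V)$ be a weak solution with $U_t\in L^\infty(\T;L^2(\Omega))$ such that, for some $\vartheta<1$,
\begin{equation}\label{crit}
\int_\Omega\frac\eta b\,U_t(t)\chi^2\le\vartheta\|\chi\|_V^2\qquad\text{for all }\chi\in V\text{ and a.e.\ }t.
\end{equation}
Then $U$ is the only weak solution satisfying \eqref{energy}. In particular, every vanishing viscosity solution and every strong solution equals $U$.
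\end{theorem}
\begin{proof}
See Appendix~\ref{app:un}.
\end{proof}

Condition \eqref{crit} holds if $\|U_t\|_{L^\infty(\T;L^2(\Omega))}$ is small, and hence if $\|U\|_X$ is small. For constant $c^2/b$ and small $h$, the solution of \cite{RK} therefore coincides with ours, and it is unique in all of $X$ rather than in a small ball. The condition also holds if $\eta U_t\le\vartheta b\lambda_1$ with $0\le\vartheta<1$, where $\lambda_1$ is the first eigenvalue of $-\Delta$ under the boundary condition $\partial_nu+\gamma u=0$.

The last theorem shows that a result for all $h$ can assert neither uniqueness nor membership in $X$.

\begin{theorem}[Failure of uniqueness and of strong solvability]\label{thm:sharp}
Let $\partial\Omega$ be of class $C^{1,1}$, $g=0$ and $\eta\not\equiv0$.
\begin{enumerate}
\item[(a)] There is $h\in C^\infty(\T;L^2(\Omega))$ for which \eqref{W} has two different strong solutions.
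\item[(b)] Let $b,c,\eta$ be constant and $\omega^2=c^2\lambda_1$. If $b$ is small and $0\le\beta\le\beta_0(b)$, with a suitable $\beta_0(b)>0$, then the solutions in (a) can both be chosen with
\[
\|\eta u\|_{L^\infty(Q)}+\|\eta u_t\|_{L^\infty(Q)}\le Cb,
\]
where $C$ is independent of $b$ and $\beta$.
\item[(c)] If $c^2/b$ is constant, there is $h\in L^2(Q)$ with $\mean h=0$ for which \eqref{W} has no strong solution.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

By (b), uniqueness can fail far from degeneracy, and the criterion $\eta U_t\le\vartheta b\lambda_1$ has the correct order in $b$.

\section{Approximation scheme exploiting a multiharmonic expansion}\label{sec:app}
For $\eps\in(0,1]$ let $f^\eps$ and $g^\eps$ be the Fej\'er means of degree $\lfloor1/\eps\rfloor$ of $f-\mean f$ and $g-\mean g$. Then $|f^\eps|\le2F$ and $|g^\eps|\le2G$. We also need a homotopy parameter $\sigma\in(0,1]$. Let $M_\sigma$ and $K_\sigma$ be the operators \eqref{MK} with $a$ replaced by $a_\sigma=\sigma a$. They satisfy \eqref{Mbd} uniformly in $\sigma$. With $u=\bar u+v$ and $\mean v=0$, consider
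\begin{equation}\label{visc}
\begin{cases}
-\eps b^{-1}v_{tt}+\sigma b^{-1}K_\sigma\Phi(u)-\Delta v=\sigma f^\eps&\text{in }Q,\\
\beta v_t+\gamma v+\partial_nv=\sigma g^\eps&\text{on }\Sigma .
\end{cases}
\end{equation}
Put $k_m^\sigma=-\sigma m^2\omega^2/(\sigma c^2+im\omega b)$. A solution of \eqref{visc} is a real mean-free $v\in C^\infty(\T;V\cap L^\infty(\Omega))$ such that, for all $m\ne0$ and $\chi\in V$,
\begin{multline}\label{modes}
\E(\hat v_m,\chi)+im\omega\beta\int_{\partial\Omega}\hat v_m\chi+\eps m^2\omega^2\int_\Omega b^{-1}\hat v_m\chi\\
=\sigma\int_\Omega\hat f^\eps_m\chi+\sigma\int_{\partial\Omega}\hat g^\eps_m\chi-\int_\Omega k_m^\sigma\widehat{\Phi(u)}_m\chi .
\end{multline}
The \emph{$N$-harmonic system} consists of \eqref{modes} for $\sigma=1$ and $0<|m|\le N$, with $\hat v_m=0$ for $|m|>N$.

The regularity of $v$ justifies the chain rule. For $R\ge1$, $y=u/R$ and any entropy $S$, it gives, in $\mathcal D'(Q)$,
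\begin{multline}\label{chain}
b^{-1}\partial_t\bigl[\sigma S(y)-\sigma R\eta H_S(y)-\eps S'(y)y_t\bigr]-\Delta S(y)+S''(y)\bigl(|\nabla y|^2+\eps b^{-1}y_t^2\bigr)\\
=S'(y)\Bigl[\frac{\mean f+\sigma f^\eps}{R}+\frac{\sigma a_\sigma}{b}(I-M_\sigma)(y-R\eta y^2)\Bigr].
\end{multline}
If $a$ is Lipschitz, we may test \eqref{visc} with $v-a_\sigma\psi$. The two expressions for $K$ in \eqref{MK} show that
\[
\mean{vK_\sigma\Phi(u)}=-a_\sigma\mean{v(I-M_\sigma)\Phi(u)}=a_\sigma\mean{\psi K_\sigma\Phi(u)}.
\]
So the term containing $\Phi$ drops out. With $E(v)=\|v\|_\V^2+\eps\int_Qb^{-1}v_t^2$ we obtain
\begin{equation}\label{enid}
E(v)+\beta\int_\Sigma a_\sigma v^2=\sigma\int_Q\psi\nabla a\cdot\nabla v+\sigma\int_Qf^\eps(v-a_\sigma\psi)+\sigma\int_\Sigma g^\eps(v-a_\sigma\psi).
\end{equation}

\begin{proposition}\label{prop:ap}
Under (A) or (B), all solutions of \eqref{visc} satisfy $E(v)\le C$, with $C$ independent of $\eps,\sigma\in(0,1]$.
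\end{proposition}
\begin{proof}
See Appendix~\ref{app:ap}.
\end{proof}

\begin{theorem}[Multiharmonic approximation]\label{thm:conv}
Assume (A) or (B), and let $\sigma=1$.
\begin{enumerate}
\item[(a)] For each $\eps\in(0,1]$, problem \eqref{visc} has a solution. For all $N\ge N_0(\eps)$, the $N$-harmonic system has a solution whose distance in $C(\T;L^4(\Omega))$ from some solution of \eqref{visc} is less than $\eps$.
\item[(b)] Let $v_n$ solve \eqref{visc} with $\eps=\eps_n\to0$. Then a subsequence of $u_n=\bar u+v_n$ converges, in $L^1(Q)$ and weakly in $\V$, to a weak solution with the properties stated in Theorem~\ref{thm:ex}.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $\eps$. For $s\ge0$, let $\mathcal A^s$ be the Banach space of real mean-free functions with
\[
|v|_s=\sum_{m\ne0}|m|^s\|\hat v_m\|_{L^4(\Omega)}<\infty.
\]
The convolution formula gives $\sum_{m\ne0}|m|^s\|\widehat{\Phi(u)}_m\|_{L^2}\le C_s(|v|_s+|v|_s^2)$. For $v\in\mathcal A^0$ and $\sigma\in[0,1]$, define $w=\mathcal T(v,\sigma)$ by solving \eqref{modes} with $\hat w_m$ in place of $\hat v_m$ on the left-hand side. The real part of that form is coercive and $|k_m^\sigma|\le C|m|$. Hence
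\begin{equation}\label{res}
\|\hat w_m\|_V+|m|\,\|\hat w_m\|_{L^2}\le C_\eps\bigl(\|\widehat{\Phi(u)}_m\|_{L^2}+1_{|m|\le1/\eps}\bigr).
\end{equation}
Since $\|\cdot\|_{L^4}\le C\|\cdot\|_{L^2}^{1/4}\|\cdot\|_V^{3/4}$, the map $\mathcal T$ sends bounded sets of $\mathcal A^s\times[0,1]$ to bounded sets of $\mathcal A^{s+1/4}$. Each $\hat w_m\in V$ depends continuously on $(v,\sigma)$ and is bounded on bounded sets. So $\mathcal T:\mathcal A^0\times[0,1]\to\mathcal A^0$ is continuous and compact, and $\mathcal T(\cdot,0)=0$.

A fixed point of $\mathcal T(\cdot,\sigma)$ lies in every $\mathcal A^s$. By \eqref{res}, and by Lemma~\ref{lem:St} applied to $\pm\operatorname{Re}\hat v_m$ and $\pm\operatorname{Im}\hat v_m$, its coefficients decay rapidly in $V\cap L^\infty(\Omega)$. For $\sigma>0$ it is therefore a solution of \eqref{visc}.

By Proposition~\ref{prop:ap}, the fixed points are bounded in $H^1(Q)\subset L^4(Q)$, uniformly in $\sigma$. Test \eqref{visc} with $v^3$. The product $\Phi(u)_tv^3$ is a time derivative, and $\int_Q|v|^5\le\|v\|_{L^4(Q)}^3\|v^2\|_{L^4(Q)}$. Hence
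\[
\|v^2\|_{H^1(Q)}^2\le C_\eps\Bigl(\int_Q\bigl(v^4+|v|^5+F|v|^3\bigr)+\int_\Sigma G|v|^3\Bigr)\le C_\eps\bigl(1+\|v^2\|_{H^1(Q)}\bigr).
\]
Thus $\Phi(u)_t$ is bounded in $L^2(Q)$. This bounds $\sum_{m\ne0}\|\widehat{\Phi(u)}_m\|_{L^2}$, and \eqref{res} gives $|v|_0\le C_\eps$.

By homotopy invariance, the Leray--Schauder degree \cite[Section 8]{De} of $I-\mathcal T(\cdot,1)$ on a large ball is $1$, so a fixed point exists. By excision, the degree is also $1$ on the open $\eps$-neighbourhood $\mathcal U\subset\mathcal A^0$ of the set of fixed points. On $\partial\mathcal U$, compactness bounds $|v-\mathcal T(v,1)|_0$ away from zero. Truncating $\mathcal T(v,1)$ to the harmonics $|m|\le N$ changes it by at most $C_\eps N^{-1/4}$ on $\overline{\mathcal U}$. For large $N$ the degree is unchanged, and the truncated map has a fixed point in $\mathcal U$.

(b) By Proposition~\ref{prop:ap} we may assume that $u_n\rightharpoonup u$ in $\V$, and we have $\eps_n\partial_tu_n\to0$ in $L^2(Q)$. Integrate \eqref{chain}, with $R=\sigma=1$, against $\chi\in C_c^\infty(\Omega)$. This shows that $\int_\Omega b^{-1}q_S(u_n)\chi$ is the sum of a bounded sequence in $W^{1,1}(\T)$ and a null sequence in $L^1(\T)$. The functions $S(u_n)$ and $H_S(u_n)$ are bounded in $L^1(\T;W^{1,1}(\Omega))$. By Lemma~\ref{lem:comp}, $(q_S(u_n))$ is relatively compact in $L^1(Q)$ for every entropy $S$.

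As in compensated compactness for scalar conservation laws, two entropies suffice. The choice $S(s)=s$ gives $q_S=\Phi$. As the second choice take $S'=\tanh$. For fixed $x$, the continuous map $s\mapsto(\Phi(s),q_S(s))$ is proper. It is also injective. Indeed, if $\Phi(s_1)=\Phi(s_2)$ with $s_1<s_2$, then $\eta(x)\ne0$, and with $s_*=1/(2\eta(x))$ we have
\[
q_S(s_2)-q_S(s_1)=-2\eta(x)\int_{s_1}^{s_2}(\tanh\tau-\tanh s_*)(\tau-s_*)\,d\tau\ne0 .
\]
Hence a subsequence of $u_n$ converges a.e., and therefore in $L^1(Q)$, to $u$. It follows that $q_S(u_n)\to q_S(u)$ in $L^1(Q)$ for every entropy.

In particular, $\widehat{\Phi(u_n)}_m\to\widehat{\Phi(u)}_m$ in $L^1(\Omega)$, and weakly in $L^2(\Omega)$ by boundedness. So \eqref{modes} passes to \eqref{weak}. In \eqref{chain} we drop the nonnegative term $\eps b^{-1}S''y_t^2$ and use that $\sqrt{S''(u_n)}\,\nabla u_n\rightharpoonup\sqrt{S''(u)}\,\nabla u$ in $L^2(Q)$. This gives \eqref{entropy}. For constant $a$, \eqref{energy} follows from \eqref{enid} by weak lower semicontinuity.
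\end{proof}

\section{Conclusions}\label{sec:con}
For a nonlinearity coefficient of one sign, which covers the physical range, the periodic Westervelt equation is solvable at every source strength, with no smoothness of the medium. Restrictions on the excitation are needed for uniqueness and for strong regularity. These are statements about the equation; we do not claim that it remains an accurate physical model where $2\eta u\ge1$.

One case of the setting of \cite{RK} remains open for large excitations, namely when $\eta$ changes sign and, at the same time, $c^2/b$ is not Lipschitz. We have proved weak-strong uniqueness only for constant $c^2/b$. Finally, Theorem~\ref{thm:conv} gives no rate, and it does not assert that the fixed point iteration of \cite{RK} converges for large data.

\appendix
\section{Proof of Proposition~\ref{prop:ap}}\label{app:ap}
Constants in this appendix do not depend on $\eps$, $\sigma$ or the solution. We begin with the main estimate. Let $v$ solve \eqref{visc}, put $\lambda=1+\|a\|_{L^\infty}$, and define, for $j\in\{1,-1\}$ and $p\ge4$,
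\[
z_j=\lambda\psi+jv,\qquad y_j=\max\{z_j,0\},\qquad Z=\mean{y_1^p+y_{-1}^p}^{1/p}.
\]
The function $Z$ depends on $x$ only. Since $z_1=(\lambda+\partial_t)\psi$ has mean zero, $|\psi|\le C\mean{|z_1|}=2C\mean{y_1}$. Together with $|v|\le y_1+y_{-1}+\lambda|\psi|$, this gives, with $C$ independent of $p$,
\begin{equation}\label{vZ}
\mean{|v|^p}^{1/p}\le CZ .
\end{equation}

\begin{lemma}\label{lem:Z}
Let $\eta\ge0$. There are $p_0\ge4$ and $\kappa,C>0$, depending on the excitation only through $\|\bar u\|_{L^\infty}$, with the following property. For every $p\ge p_0$ we have $Z\in V\cap L^\infty(\Omega)$ and
\begin{equation}\label{Zineq}
\E(Z,\chi)+\sigma\kappa\int_\Omega\eta Z^2\chi\le C\sigma\Bigl(\int_\Omega(Z+F)\chi+\int_{\partial\Omega}G\chi\Bigr)\qquad\text{for all }0\le\chi\in V .
\end{equation}
\end{lemma}

\begin{proof}
First, we derive an equation for $z_j$. Applying $\lambda\partial_t^{-1}+j$ to \eqref{visc} gives
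\begin{equation}\label{zeq}
-\eps b^{-1}\partial_t^2z_j+\sigma b^{-1}\mathcal R_j-\Delta z_j=\sigma f_j\ \text{ in }Q,\qquad(\beta\partial_t+\gamma+\partial_n)z_j=\sigma g_j\ \text{ on }\Sigma,
\end{equation}
where $|f_j|\le CF$, $|g_j|\le CG$ and $\mathcal R_j=j\Phi(u)_t+(\lambda-ja_\sigma)(I-M_\sigma)\Phi(u)$. Put $\alpha=1-2\eta\bar u$. Then $\Phi(u)=\Phi(\bar u)+\alpha v-\eta v^2$ and $jv_t=\partial_tz_j-\lambda v$, so that
\begin{equation}\label{Rj}
\begin{split}
\mathcal R_j={}&(\alpha-2\eta v)\partial_tz_j+\eta\bigl[(\lambda+ja_\sigma)v^2+(\lambda-ja_\sigma)M_\sigma(v^2)\bigr]\\
&-\alpha\bigl[ja_\sigma v+(\lambda-ja_\sigma)M_\sigma v\bigr].
\end{split}
\end{equation}

Second, we multiply \eqref{Rj} by $y_j^{p-1}$ and average in time. Since $\lambda\pm a_\sigma\ge1$, the second term of \eqref{Rj} is at least $\eta(v^2+M_\sigma(v^2))$. The first term contributes
\[
\mean{(\alpha-2\eta v)y_j^{p-1}\partial_tz_j}=\frac{2\eta}p\mean{v_ty_j^p}=-\frac{2j\lambda\eta}{p}\mean{vy_j^p}.
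\]
By \eqref{Mbd}, $\psi^2\le T^2\mean{v^2}\le CM_\sigma(v^2)$. Hence $y_j^2+|v|y_j\le C(v^2+M_\sigma(v^2))$. If $p_0$ is large and $p\ge p_0$, the first contribution is therefore absorbed by half of the second. The third is bounded by $CZ^p$, by H\"older's inequality and \eqref{vZ}. Thus
\begin{equation}\label{Rlow}
\sum_j\mean{\mathcal R_jy_j^{p-1}}\ge2\kappa'\eta\sum_j\mean{y_j^{p+1}}-CZ^p\ge\kappa'\eta Z^{p+1}-CZ^p,
\end{equation}
with $\kappa',C>0$ independent of $p$.

Third, we treat the elliptic part. For $\delta>0$ put $Z_\delta=(\delta+Z^p)^{1/p}$ and $w_j=(y_j/Z_\delta)^{p-1}$. Then $\mean{w_j}\le1$ and $\nabla Z_\delta=\sum_j\mean{w_j\nabla z_j}$. Since $\sum_j\mean{(y_j/Z_\delta)^p}\le1$, the Cauchy--Schwarz inequality gives
\[
\sum_j\mean{\nabla z_j\cdot\nabla w_j}=\frac{p-1}{Z_\delta}\Bigl(\sum_j\bigl\langle(y_j/Z_\delta)^{p-2}|\nabla z_j|^2\bigr\rangle-|\nabla Z_\delta|^2\Bigr)\ge0 .
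\]
Test \eqref{zeq} with $w_j\chi$, where $0\le\chi\in V\cap L^\infty(\Omega)$, average in time and sum over $j$. The term with $\eps$ is nonnegative, and the term with $\beta$ vanishes. Using \eqref{Rlow} we obtain
\[
\int_\Omega\nabla Z_\delta\cdot\nabla\chi+\gamma\int_{\partial\Omega}\frac{Z^p}{Z_\delta^{p-1}}\chi+\sigma\kappa\int_\Omega\eta\frac{Z^{p+1}}{Z_\delta^{p-1}}\chi\le C\sigma\Bigl(\int_\Omega(Z+F)\chi+\int_{\partial\Omega}G\chi\Bigr).
\]
As $\delta\to0$, $Z_\delta\to Z$ uniformly. The convergence is also weak in $V$, because $|\nabla Z_\delta|\le\sum_j\sup_t|\nabla z_j|\in L^2(\Omega)$. This proves \eqref{Zineq} for bounded $\chi$, and the general case follows by truncation.
\end{proof}

The absorption in \eqref{Zineq} is absent where $\eta=0$. There we use the linear damping, in the following form.

\begin{lemma}\label{lem:lin}
Let $v_n$ solve \eqref{visc} with parameters $\eps_n$ and $\sigma_n\to\sigma_*>0$. If $R_n\to\infty$, $v_n/R_n\rightharpoonup v_*$ in $\V$ and $\eta v_*=0$, then $v_*=0$.
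\end{lemma}
\begin{proof}
Let $\zeta$ be the $m$-th Fourier coefficient of $v_*$, $m\neq0$, and take its complex conjugate as $\chi$ in \eqref{modes}. The quadratic term disappears because $\eta\chi=0$. Divide by $R_n$, take imaginary parts and pass to the limit. This gives
\[
m\omega\beta\int_{\partial\Omega}|\zeta|^2+\int_\Omega\operatorname{Im}k_m^{\sigma_*}\,|\zeta|^2=0.
\]
Since $m\operatorname{Im}k_m^{\sigma_*}>0$, we get $\zeta=0$.
\end{proof}

\subsection*{Case (A)}
Changing the signs of $u,\eta,h,g$ if necessary, we assume $\eta\ge0$. Fix $p=p_0$. Taking $\chi=Z$ in \eqref{Zineq} gives
\begin{equation}\label{Z1}
\|Z\|_V^2+\sigma\int_\Omega\eta Z^3\le C\sigma\bigl(1+\|Z\|_{L^2}^2\bigr).
\end{equation}
Testing \eqref{visc} with $v$, and using \eqref{vZ} and \eqref{Z1}, gives
\begin{equation}\label{Z2}
E(v)\le C\Bigl(1+\int_Q(v^2+\eta|v|^3)\Bigr)\le C\bigl(1+\|Z\|_{L^2}^2\bigr).
\end{equation}
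It remains to bound $R=\|Z\|_{L^2}$.

Suppose that $R\to\infty$ along a sequence of solutions. We omit the index of the sequence, mark division by $R$ with a tilde, and pass to subsequences freely. By \eqref{Z1}, $\sigma\to\sigma_*>0$, $\tilde Z$ is bounded in $V$, and $\int_\Omega\eta\tilde Z^3\to0$. By \eqref{Zineq} and Lemma~\ref{lem:St}, $\tilde Z\le C$. Hence $\tilde Z\to Z_*$ in $L^2(\Omega)$, where
\begin{equation}\label{Zstar}
0\le Z_*\in V\cap L^\infty(\Omega),\qquad\|Z_*\|_{L^2}=1,\qquad\eta Z_*=0 .
\end{equation}
By \eqref{Z2}, $\tilde v\rightharpoonup v_*$ in $\V$, and $\eta v_*=0$ by \eqref{vZ}. Lemma~\ref{lem:lin} gives $v_*=0$. As $\tilde\psi$ is bounded in $H^1(Q)$, it tends to zero in $L^2(Q)$ and a.e.

To reach a contradiction we must exclude oscillation and concentration in time on $\{Z_*>0\}$. Testing \eqref{zeq} with $y_j^{p-1}$, summing over $j$, and using \eqref{Rlow} and $\tilde Z\le C$ shows that $\tilde y_j^{p/2}$ is bounded in $\V$. So $\tilde y_j^p$ is bounded in $L^1(\T;W^{1,1}(\Omega))$.

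Let $0\le\chi\in C_c^\infty(\Omega)$ and $Y(t)=\frac1p\int_\Omega b^{-1}\tilde y_j^pZ_*\chi$. Test \eqref{zeq} at a fixed time with $y_j^{p-1}Z_*\chi$. On $\{Z_*>0\}$ we have $\eta=0$ and $\alpha=1$, so \eqref{Rj} gives
\[
-\eps Y''+\sigma Y'\le\int_\Omega\tilde y_j^{p/2}|\nabla\tilde y_j^{p/2}|\,|\nabla(Z_*\chi)|+C\int_\Omega\tilde y_j^{p-1}\Bigl(|\tilde v|+M_\sigma|\tilde v|+\frac FR\Bigr).
\]
The right-hand side is bounded in $L^1(\T)$, because $\mean{\tilde y_j^p}+\mean{|\tilde v|^p}\le C$ uniformly in $x$. By Lemma~\ref{lem:ode}, $Y$ is bounded in $W^{1,1}(\T)$. By Lemma~\ref{lem:comp}, $Z_*\tilde y_j^p$ converges in $L^1(Q)$ and a.e., for $j=\pm1$.

Now $|\tilde v-(\tilde y_1-\tilde y_{-1})|\le2\lambda|\tilde\psi|$. So $\tilde v$ converges a.e.\ on $\T\times\{Z_*>0\}$, necessarily to its weak limit $0$. Hence $Z_*\tilde y_j^p\to0$ in $L^1(Q)$, and
\[
\int_\Omega Z_*^{p+1}=\lim\int_\Omega Z_*\tilde Z^p=0 .
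\]
This contradicts \eqref{Zstar}.

\subsection*{Case (B)}
By \eqref{enid}, $E(v)\le C\sigma^2(1+\|\psi\|_{L^2(Q)}^2)$. Suppose that $R=E(v)^{1/2}\to\infty$ along a sequence. After passing to a subsequence, $y=u/R\rightharpoonup v_*$ in $\V$ with $\mean{v_*}=0$, and $\psi/R\to\partial_t^{-1}v_*$ in $L^2(Q)$. The bound on $E(v)$ forces $v_*\ne0$ and, for a further subsequence, $\sigma\to\sigma_*>0$. By Lemma~\ref{lem:lin}, we reach a contradiction once we show that $\eta v_*=0$.

Integrate \eqref{chain} against $\chi\in C_c^\infty(\Omega)$ and divide by $-\sigma R$. Since $\|y\|_\V^2+\eps\|y_t\|_{L^2(Q)}^2$ is bounded, we obtain
\begin{equation}\label{blow}
\frac d{dt}\Bigl[\int_\Omega b^{-1}\eta H_S(y)\chi+o(1)\Bigr]=\int_\Omega\frac{a_\sigma}bS'(y)\chi\,(I-M_\sigma)(\eta y^2)+o(1),
\end{equation}
where the terms $o(1)$ tend to zero in $L^1(\T)$. The right-hand side is bounded in $L^1(\T)$. By Lemma~\ref{lem:comp}, $\eta H_S(y)$ is relatively compact in $L^1(Q)$ for every entropy.

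First take $S(s)=s$. Then $\eta y^2\to w$ in $L^1(Q)$, and \eqref{blow} gives $K_{\sigma_*}w=0$. So $w$ is independent of time, and
\[
(I-M_\sigma)(\eta y^2)=(I-M_\sigma)(\eta y^2-w)\to0\quad\text{in }L^1(Q).
\]
Next take $S'=\tanh$. By \eqref{blow}, the limit of $\eta H_S(y)$ is then independent of time as well. For this entropy, $H_S$ is an increasing homeomorphism of $\R$. Hence $y$ converges a.e.\ on $\T\times\{\eta\ne0\}$ to a function independent of time. This function is $v_*$, which has mean zero. Thus $\eta v_*=0$, and the proof is complete.

\section{Proof of Theorem~\ref{thm:bd}}\label{app:bd}
We prove bounds for \eqref{visc} with $\sigma=1$ that are uniform in $\eps$. They pass to the limit.

(a) We have $CZ-\kappa\eta_0Z^2\le C'$. So \eqref{Zineq} and Lemma~\ref{lem:St} give $Z\le C$, uniformly in $p\ge p_0$. Now let $p\to\infty$ in \eqref{vZ}.

(b) This is an integral version of Oleinik's one-sided estimate \cite{Ol}. The function $w=v_t$ satisfies the homogeneous boundary condition and
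\[
b^{-1}\bigl[-\eps w_{tt}+(\Phi'(u)w)_t-a\Phi'(u)w+a^2(I-M)\Phi(u)\bigr]-\Delta w=f_t^\eps .
\]
The right-hand side is bounded in $L^2(Q)$, since $f_t=b^{-1}(I-M)h$. Test with $\xi=\min\{w,0\}$ and note that
\[
\mean{(\Phi'(u)w)_t\,\xi}=\tfrac12\mean{\Phi'(u)_t\,\xi^2}=\eta\mean{|\xi|^3}.
\]
With (a), this gives $\|\xi\|_{L^3(Q)}^3\le C(\|\xi\|_{L^2(Q)}^2+\|\xi\|_{L^2(Q)})$. So $\xi$ is bounded in $L^3(Q)$, and we take for $-W$ a weak limit of $\xi$.

(c) Here $\bar u=0$ and we may take $G=0$, so the constants in \eqref{Zineq} do not depend on $h$. Let $q<\infty$ and $p\ge\max\{p_0,2q\}$. Testing with $\chi=Z^{2q-2}$ and using H\"older's inequality gives $\|Z\|_{L^{2q}}^2\le C\|Z+F\|_{L^q}$. Hence $\|Z\|_{L^{2q}}^2\le C(1+\|h\|_{L^q(Q)})$, with $C$ independent of $q$. The estimate follows from \eqref{vZ}, and for $q=\infty$ by letting $q\to\infty$.

For the lower bound, choose $m$ and $\chi\in C_c^\infty(\Omega)$ such that the right-hand side of \eqref{weak} is nonzero for $h=h_*$. For $h=sh_*$, moving the derivatives onto $\chi$ gives $s\le C(\|u\|_{L^2(Q)}+\|u\|_{L^2(Q)}^2)$.

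\section{Proof of Theorem~\ref{thm:un}}\label{app:un}
We use the relative entropy method, cf.\ \cite{Da}. For mean-free $w,w'\in\V$ put
\[
w^\sharp=w-a\partial_t^{-1}w,\qquad\ell(w)=\int_Qfw^\sharp+\int_\Sigma gw^\sharp,\qquad D(w,w')=\int_\T\E(w,w')\,dt+a\beta\int_\Sigma ww'.
\]
Then \eqref{energy} reads $D(v,v)\le\ell(v)$. The adjoint of $w\mapsto w^\sharp$ is $I+a\partial_t^{-1}$, and $(I+a\partial_t^{-1})K=\partial_t$.

Write $U=\bar u+y$. Since $U\in H^1(\T;L^6(\Omega))$, we have $\Phi(U)_t\in L^2(Q)$. Testing \eqref{par} for $U$ with $w^\sharp$ gives
\begin{equation}\label{C1}
\int_Qb^{-1}\Phi(U)_tw+\int_\T\E(y,w^\sharp)\,dt+\beta\int_\Sigma y_tw^\sharp=\ell(w)
\end{equation}
for all mean-free $w\in\V$. The choice $w=y$ yields $D(y,y)=\ell(y)$. We have not yet used \eqref{crit}, so this also shows that every strong solution satisfies \eqref{energy}.

Now let $u=\bar u+v$ be a weak solution satisfying \eqref{energy}. Testing its equation with $y^\sharp$ gives
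\begin{equation}\label{C2}
-\int_Qb^{-1}\Phi(u)U_t+\int_\T\E(v,y^\sharp)\,dt-\beta\int_\Sigma v\,y^\sharp_t=\ell(y).
\end{equation}
This is justified by approximating $y$ with its Fej\'er means, since $\Phi(u)\in L^1(\T;L^2(\Omega))$ and $U_t\in L^\infty(\T;L^2(\Omega))$. Add \eqref{C2} to \eqref{C1} with $w=v$. As $\partial_t^{-1}$ is skew-adjoint, the result is
\[
2D(v,y)+\int_Qb^{-1}U_t\bigl(\Phi'(U)v-\Phi(u)\bigr)=\ell(v)+\ell(y)\ge D(v,v)+D(y,y).
\]
With $z=u-U$ we have $\Phi'(U)v-\Phi(u)=\Phi'(U)y-\Phi(U)+\eta z^2$. The first two terms, multiplied by $U_t$, are time derivatives. Therefore
\[
\|z\|_\V^2\le D(z,z)\le\int_Q\frac\eta bU_tz^2\le\vartheta\|z\|_\V^2,
\]
and $z=0$.

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}
Write $\mathcal W(u)=\Phi(u)_{tt}-c^2\Delta u-b\Delta u_t$. We place the origin at a common Lebesgue point of $b,c,\eta$ in $\Omega$ with $\eta(0)\ne0$.

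For $m\ne0$, consider the problem
\[
-\Delta\zeta+k_m\zeta=F_0\ \text{ in }\Omega,\qquad\partial_n\zeta+(\gamma+im\omega\beta)\zeta=G_0\ \text{ on }\partial\Omega.
\]
By \eqref{km}, its quadratic form has real part at least $\|\zeta\|_V^2-C\|\zeta\|_{L^2}^2$, and imaginary part of modulus at least $C^{-1}\|\zeta\|_{L^2}^2$. So the problem is uniquely solvable, with a bound in $V$ that is uniform in $m$. The $H^2$ regularity of the Neumann problem on $C^{1,1}$ domains \cite[Chapter 2]{Gr} then gives
\begin{equation}\label{H2}
\|\zeta\|_{H^2(\Omega)}\le C|m|\bigl(\|F_0\|_{L^2(\Omega)}+\|G_0\|_{H^{1/2}(\partial\Omega)}\bigr),
\end{equation}
uniformly for $\beta$ in bounded sets. We write $\zeta=\mathcal G_mF_0$ when $G_0=0$.

Parts (a) and (b) rest on a reduction to a linear problem. Given a real $0\ne P\in C_c^\infty(Q)$, define $z$ by $\hat z_0=0$ and $\hat z_m=\mathcal G_m(k_m\eta\hat P_m)$. Then $z\in C^\infty(\T;H^2(\Omega))$ is continuous, satisfies the boundary condition, and solves
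\begin{equation}\label{zP}
z_{tt}-c^2\Delta z-b\Delta z_t=\eta P_{tt}.
\end{equation}
Suppose that
\begin{equation}\label{nz}
z\ne0\quad\text{everywhere on }\operatorname{supp}P .
\end{equation}
Then $w=P/(2z)$, extended by zero, has compact support and lies in $C^\infty(\T;H^2(\Omega))$, since $d\le3$. For $s>0$,
\[
\mathcal W(w+sz)-\mathcal W(w-sz)=2s\bigl(z_{tt}-c^2\Delta z-b\Delta z_t-2\eta(wz)_{tt}\bigr)=0 .
\]
So $w\pm sz$ are two different strong solutions with the same $h\in C^\infty(\T;L^2(\Omega))$.

\subsection*{Proof of (a)}
We obtain \eqref{nz} by placing $P$ on two thin concentric shells.

First, we choose the spatial profiles. Let $\Gamma(x)=\Gamma(|x|)$ be $-\frac1{2\pi}\log|x|$ if $d=2$ and $\frac1{4\pi|x|}$ if $d=3$. Fix $\delta\in(0,\frac12)$ and a smooth radial $\chi\ge0$ with integral one and support in $\{1-\delta^2\le|x|\le1\}$. For small $r>0$ define $r_2=r$ and $r_1<r$ by $\Gamma(r_1)=(1+\delta)\Gamma(r)$. For $j=1,2$ put
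\[
\chi_j(x)=\Gamma(r)^{-1}r_j^{-d}\chi(x/r_j),\qquad A_j=\operatorname{supp}\chi_j .
\]
By Newton's theorem, $\Gamma*\chi_j(x)=\int\min\{\Gamma(x),\Gamma(x')\}\chi_j(x')\,dx'$. Hence, uniformly for small $r$,
\begin{equation}\label{shell}
\Gamma*\chi_j=\begin{cases}1+\delta+O(\delta^2)&\text{on }A_i\text{ if }i=j=1,\\1+O(\delta^2)&\text{on }A_i\text{ otherwise.}\end{cases}
\end{equation}

Second, we claim that, for fixed $\delta$ and $r\to0$,
\begin{equation}\label{freeze}
\bigl\|\mathcal G_m(k_m\eta\chi_j)-k_m(0)\eta(0)\,\Gamma*\chi_j\bigr\|_{L^\infty(B_r)}\le|m|^3o(1),
\end{equation}
with $o(1)$ independent of $m$. Put $F_0=k_m\eta\chi_j$, and fix $\xi\in C_c^\infty(\Omega)$ equal to one near the origin. Then $\mathcal G_mF_0-\xi\,\Gamma*F_0=\mathcal G_mF_1$ with
\[
F_1=2\nabla\xi\cdot\nabla(\Gamma*F_0)+(\Delta\xi-k_m\xi)\,\Gamma*F_0 .
\]
Since $\Gamma$ is locally square integrable and smooth away from the origin,
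\[
\|F_1\|_{L^2}\le C|m|\,\|F_0\|_{L^1}\le Cm^2/\Gamma(r).
\]
By \eqref{H2}, $\|\mathcal G_mF_1\|_{L^\infty}\le|m|^3o(1)$. Next, $|k_m\eta-k_m(0)\eta(0)|\le C|m|\,e$, where $e=|b-b(0)|+|c-c(0)|+|\eta-\eta(0)|$. For $x\in B_r$ we have
\[
\|\Gamma(x-\cdot)\|_{L^2(B_{r_j})}\le\|\Gamma\|_{L^2(B_{r_j})}\le Cr_j^{d/2}\Gamma(r).
\]
Hence $|\Gamma*(e\chi_j)|\le C_\delta r_j^{-d/2}\|e\|_{L^2(B_{r_j})}$ on $B_r$. This tends to zero at a Lebesgue point, which proves \eqref{freeze}.

Let $K^0$ be the operator $K$ with $a=a(0)$. For $\rho_1,\rho_2\in C^\infty(\T)$ take
\[
P=\frac{b(0)}{\eta(0)}\bigl(\rho_1(t)\chi_1(x)+\rho_2(t)\chi_2(x)\bigr).
\]
The Fourier coefficients of $\rho_j$ decay rapidly, so \eqref{freeze} gives
\begin{equation}\label{zapp}
z=\sum_{j}(K^0\rho_j)\,\Gamma*\chi_j+o(1)\qquad\text{uniformly on }\T\times\overline{B_r}\text{ as }r\to0 .
\end{equation}

Third, we choose the temporal profiles. Let $0\ne\rho\in C^\infty(\T)$ be nonnegative, with support $J\ne\T$. Outside $J$ we have $K^0\rho=a(0)M\rho>0$. Choose a smooth mean-free $\theta_2$ with $\theta_2>|K^0\rho|$ on $J$, and put $\theta_1=\theta_2+K^0\rho$. The functions $\theta_1,\theta_2$ are positive on $J$ and have no common zero. So there is a smooth partition of unity $\pi_1+\pi_2=1$ on $\T$ with $\operatorname{supp}\pi_j\subset\{\theta_j\ne0\}$. Let $\rho_0\in C^\infty(\T)$ solve $K^0\rho_0=\theta_2$, and set
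\[
\rho_1=\pi_1\rho_0+\rho/\delta,\qquad\rho_2=\pi_2\rho_0-\rho/\delta .
\]
By \eqref{shell} and \eqref{zapp},
\[
z=\theta_j+O(\delta)+o(1)\qquad\text{on }\T\times A_j .
\]
The support of $\rho_j$ lies in $J\cup\operatorname{supp}\pi_j$. This is a compact subset of $\{\theta_j\ne0\}$ that does not depend on $\delta$. Choosing first $\delta$ and then $r$ small gives \eqref{nz}.

\subsection*{Proof of (b)}
This is a parametric resonance. Let $e_1$ be the first Robin eigenfunction, which is positive on $\overline\Omega$ by Hopf's lemma. The set $J=\{t:|\cos\omega t|\le\frac12\}$ consists of two arcs. On a fixed neighbourhood of each arc, solve
\[
\Theta''+b\lambda_1\Theta'+\omega^2\Theta=0
\]
with the same Cauchy data as $\cos\omega t$ at the midpoint. Glue these solutions to $\cos\omega t$ by fixed cutoffs that equal one on the arcs. This yields $\Theta\in C^\infty(\T)$ with $\|\Theta-\cos\omega t\|_{C^3}\le Cb$. The function $\rho=\Theta''+b\lambda_1\Theta'+\omega^2\Theta$ vanishes on $J$ and satisfies $\|\rho\|_{C^1}\le Cb$. It is not identically zero, since $\mean{\rho\Theta'}=b\lambda_1\mean{\Theta'^2}>0$. For small $b$, $|\Theta''|\ge\omega^2/4$ on $\operatorname{supp}\rho$.

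The function $z_*=e_1\Theta''$ solves \eqref{zP} with right-hand side $e_1\rho''$, and it satisfies the boundary condition with $\beta=0$. Take $P=\eta^{-1}\chi\rho$, where $\chi\in C_c^\infty(\Omega)$ and $|\chi|\le\|e_1\|_{L^\infty}$. For fixed $b$, estimate \eqref{H2} gives
\[
\|z-z_*\|_{C^1(\T;H^2(\Omega))}\le C_b\bigl(\|\chi-e_1\|_{L^2}+\beta\bigr)\qquad(0\le\beta\le1).
\]
Choose $\chi$ close to $e_1$ in $L^2(\Omega)$ and $\beta$ small. Then $|z|\ge\frac{\omega^2}8\min e_1$ on $\operatorname{supp}P$, and $|z_t|\le C$ with $C$ independent of $b$. Thus \eqref{nz} holds and $|\eta w|+|\eta w_t|\le Cb$. It remains to take $s$ small.

\subsection*{Proof of (c)}
We construct a weak solution $U\notin X$ to which Theorem~\ref{thm:un} applies. Choose a mean-free $\theta\in C^\infty(\T)$ that equals $1/(2\eta(0))$ on an interval $J$ around $t=0$. Choose $\chi_0\in C_c^\infty(\Omega;[0,1])$ equal to one near the origin. By the Lebesgue point property, rescalings of a fixed annular bump provide functions $\chi_n\in C_c^\infty(\Omega)$, $n\ge1$, with pairwise disjoint supports in $\{\chi_0=1\}$ and
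\[
\|\chi_n\|_{L^2}=1,\qquad\|(1-\eta/\eta(0))\chi_n\|_{L^2}\le2^{-n}.
\]
Fix $\rho\in C_c^\infty(\R)$ with $\int\rho=0$ and $\|\rho''\|_{L^2}=1$, and put $\rho_n(t)=\tau_n^{3/2}\rho(t/\tau_n)$. Given $\mu>0$, choose $\tau_n$ so small that $\operatorname{supp}\rho_n\subset J$ and
\[
\|\rho_n\chi_n\|_{C^1(\T;C^2(\overline\Omega))}+\|(\rho_n^2)''\chi_n^2\|_{L^2(Q)}\le\mu2^{-n}.
\]
Note that $\|\rho_n''\|_{L^2}=1$. The mean-free function $U=\theta\chi_0+\sum_{n\ge1}\rho_n\chi_n$ has compact support in $Q$, and
\[
\mathcal W(U)=\mathcal W(\theta\chi_0)+\sum_{n\ge1}\Bigl[\Bigl(1-\frac\eta{\eta(0)}\Bigr)\rho_n''\chi_n-\eta(\rho_n^2)''\chi_n^2-(c^2\rho_n+b\rho_n')\Delta\chi_n\Bigr].
\]
The series converges in $L^2(Q)$. So $U$ is a weak solution for the mean-free excitation $h=\mathcal W(U)\in L^2(Q)$.

If $\mu$ and the support of $\chi_0$ are small, then $\|U_t\|_{L^\infty(\T;L^2(\Omega))}$ is small and \eqref{crit} holds. By Theorem~\ref{thm:un}, any strong solution would equal $U$. But $U_{tt}$ has $L^2$ norm one on each of the disjoint sets $J\times\operatorname{supp}\chi_n$, so $U\notin X$.

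\end{document}
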